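\documentclass[aps,prb,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Fictitious Cavities and the Largest Casimir Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We find the largest repulsion that each imaginary frequency can
  contribute to the Casimir pressure between passive periodic walls of
  arbitrary shape and composition. It is approached by lossless
  fictitious walls that exchange pairs of parallel wavevectors. Walls
  of this kind exceed Boyer's repulsion at every temperature. In units
  of the attraction between perfect conductors, the optimal constant
  at high temperature is $0.79$ instead of $3/4$. At zero temperature
  it lies strictly between $7/8$ and $0.887$.
\end{abstract}
\maketitle

\section{Introduction}

In 1948 Casimir\cite{casimir} found that two perfect conductors a
distance $L$ apart attract each other with a pressure of magnitude
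$P_C$, equal to $\pi^2\hbar c/240L^4$ at zero temperature. A quarter
of a century later, Boyer\cite{boyer} showed that the force changes
sign if one of the plates is made infinitely permeable. His repulsive
pressure $P_B$ equals $7P_C/8$ at zero temperature and $3P_C/4$ at
high temperature, where $P_C=\zeta(3)k_BT/4\pi L^3$. Between these two
works, Lifshitz\cite{lifshitz} had expressed the force between real
dielectric slabs through their response functions.

The range of validity of the Lifshitz formula has been enlarged many
times.\cite{jaekel,genet} Moch\'an and Villarreal\cite{mochan}
replaced the real cavity by a lossless fictitious one, and concluded
that the formula holds for any flat isotropic walls when it is written
in terms of their reflection amplitudes. For walls that diffract
light the amplitudes become operators and the energy is given by a
determinant.\cite{lambrecht06,rahi,davids} This scattering formula
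covers dissipative\cite{guerout} and nonreciprocal\cite{gelbwaser}
bodies, and it has been proved with full rigor for several classes of
lossless ones.\cite{strohmaier}

A formula valid for arbitrary walls allows one to ask which forces are
possible at all. Lambrecht, Jaekel and Reynaud\cite{lambrecht97}
recognized that passivity limits the force. Henkel and
Joulain\cite{henkel} proved that the pressure between layered
magnetodielectric mirrors always lies between the values of Casimir
and Boyer. Rode, Bennett and Buhmann\cite{rode} found the same range
for ideal nonreciprocal plates, in agreement with the expectation that
it holds for any material. Other limits have been obtained for a
dipole near a structured body,\cite{venkataram} for two-dimensional
insulators,\cite{grushin} and for specular reflectors out of
equilibrium.\cite{khodja} However, the argument that leads to Boyer's
limit treats each parallel wavevector $\vec Q$ separately. It gives no
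information on gratings, photonic crystals or metamaterials with
periods comparable to $L$, for which reflection does not commute with
propagation across the gap.

In this paper we solve the problem for diffracting walls, one
imaginary frequency at a time. Let $P_{\max}$ be the supremum of the
repulsive pressure over all passive walls with a common periodicity
that leave a vacuum slab of width $L$ between them. The walls may be
lossy, anisotropic, nonlocal or nonreciprocal. We show that
\begin{equation}\label{main}
  P_B<P_{\max}\le\frac{k_BT}{4\pi L^3}{\sum_{n\ge0}}'\Lambda(y_n),
  \qquad y_n=\frac{4\pi n k_BTL}{\hbar c},
\end{equation}
for all $T$ and $L$. The prime halves the term $n=0$, the sum becomes
an integral at $T=0$, and
\begin{equation}\label{Lambda}
  \Lambda(y)=\sup_\mu\int\varphi\left(\frac{x+x'}{2}\right)d\mu(x,x'),
  \qquad \varphi(x)=\frac{x}{e^x+1}.
\end{equation}
Here $\mu$ runs over the positive measures on $[y,\infty)^2$ whose two
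marginals are $x\,dx$. Such a measure describes a pairing of
wavevectors, and Boyer's result corresponds to the trivial pairing
$x'=x$. Every term of the upper bound is optimal. Thus
Eq.~(\ref{main}) determines $P_{\max}$ exactly in the high temperature
limit, where we find $0.790<P_{\max}/P_C<0.793$. At zero temperature
it gives $7/8<P_{\max}/P_C<0.887$. We take the scattering formula from
the literature, and we borrow from Ref.~\onlinecite{mochan} the idea
of trading the real walls for lossless fictitious ones.

The paper is organized as follows. In Sec.~\ref{passive} we describe
the walls, and in Sec.~\ref{lossless} we replace them by lossless
ones and relate the force to the determinant of a sum of two matrices.
We bound the phase of such a determinant in Secs.~\ref{phase} and
\ref{motion}, from which we obtain the upper bound in
Sec.~\ref{pairing}. In Sec.~\ref{mirrors} we build the mirrors that
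approach each of its terms and those that surpass Boyer's. We evaluate
the limiting pressures in Sec.~\ref{limits}, and we conclude in
Sec.~\ref{conclusions}.

\section{Passive walls}\label{passive}

Consider two linear bodies contained in $z\le0$ and $z\ge L$, both
invariant under the same two-dimensional lattice of translations. At
the imaginary frequency $\omega=i\xi$, the field in the gap with Bloch
vector $\vec q$ is a sum over {\em channels} $j$. Each channel has a
polarization, TE or TM, and a wavevector $\vec Q_j$ that differs from
$\vec q$ by a reciprocal lattice vector. Its decay constant is
$\kappa_j=(Q_j^2+\xi^2/c^2)^{1/2}$, and its admittance is
$Y_j=c\kappa_j/\xi$ for TE and $Y_j=\xi/c\kappa_j$ for TM waves.

Let $\hat n$ be the normal that points from the gap into one of the
walls. At the corresponding plane $z=0$ or $z=L$ we write the
tangential components of $\vec E$ and $\vec H\times\hat n$ as
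\begin{equation}\label{eh}
  e_j=(f_j^++f_j^-)/\sqrt{Y_j},\qquad h_j=(f_j^+-f_j^-)\sqrt{Y_j},
\end{equation}
where $f^+$ are the incident and $f^-=Rf^+$ the reflected amplitudes.
The mean energy flux into the wall is proportional to
$\mathrm{Re}\sum_je_jh_j^*=\|f^+\|^2-\|f^-\|^2$. The field grows as
$e^{\xi t}$ from zero in the remote past, and a passive body cannot
have delivered more energy than it has received. Therefore the
reflection operators obey
\begin{equation}\label{contraction}
  \|R_1\|\le1,\qquad\|R_2\|\le1.
\end{equation}
This is all that we assume about the walls. As usual, $\xi=0$ is
understood as a limit.

With $K=\mathrm{diag}(\kappa_j)$ and $U=e^{-KL}$, the scattering
formula\cite{lambrecht06,rahi,davids,guerout,gelbwaser} for the
pressure, counted as positive when repulsive, is
\begin{equation}\label{scattering}
  P=k_BT{\sum_{n\ge0}}'\int\frac{d^2q}{(2\pi)^2}\,p(\xi_n,\vec q),\qquad
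  p=-\frac{\partial}{\partial L}\log|D|,\qquad D=\det(1-R_1UR_2U).
\end{equation}
The integral covers the Brillouin zone, $\xi_n=2\pi nk_BT/\hbar$, and
$R_1$ and $R_2$ are held fixed in the derivative. Writing $p$ as a
trace we find the rough estimate
\begin{equation}\label{rough}
  |p|\le\frac{2\|U\|\,\mathrm{Tr}(KU)}{1-\|U\|^2},
\end{equation}
which is integrable over $\vec q$ even at $\xi=0$.

We define $x_j=2\kappa_jL$ and $y=2\xi L/c$. If we restrict $R_1$ and
$R_2$ to the finitely many channels with $x_j\le X$,
Eqs.~(\ref{contraction}) and (\ref{rough}) remain true. As $U$ and
$KU$ are of trace class, $R_1UR_2U$ and its derivative are recovered
in trace norm when $X\to\infty$, so that $p$ and its integral over
$\vec q$ converge. Thus it is enough to study a finite number $N$ of
channels, all with $\kappa_j>0$.

\section{Lossless walls}\label{lossless}

Fix $\xi$ and $\vec q$, and replace the singular values of $R_1$ and
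$R_2$ by complex variables in the closed unit disc. The determinant
$D$ never vanishes, since $\|U\|<1$. Hence
$p=-\mathrm{Re}(\partial_LD/D)$ is harmonic in each variable, and we
may move them one after another to the unit circle without lowering
$p$. We may therefore assume that $R_1$ and $R_2$ are unitary.

We now introduce the $2N\times2N$ matrices
\begin{equation}\label{G}
  \mathcal G=\begin{pmatrix}\coth KL&-\mathrm{csch}\,KL\\
  -\mathrm{csch}\,KL&\coth KL\end{pmatrix},\qquad
  \mathcal R=\begin{pmatrix}R_2&0\\0&R_1^\dag\end{pmatrix},\qquad
  \mathcal M=\begin{pmatrix}1&-U\\-UR_2&R_1^\dag\end{pmatrix}.
\end{equation}
With $\Omega=(1-U^2)^{-1}$ and $\Sigma=\mathrm{diag}(1,-1)$, the first
of them may be written in two ways,
\begin{equation}
  \mathcal G=2\begin{pmatrix}1\\-U\end{pmatrix}\Omega\,(1,\,-U)-\Sigma
  =2\begin{pmatrix}-U\\1\end{pmatrix}\Omega\,(-U,\,1)+\Sigma .
\end{equation}
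Since $\mathcal R^\dag\Sigma\mathcal R=\Sigma$, it follows that
$\mathcal G+\mathcal R^\dag\mathcal G\mathcal R=
2\mathcal M^\dag\,\mathrm{diag}(\Omega,\Omega)\,\mathcal M$.
Furthermore, $\det\mathcal M=\det(R_1^\dag-UR_2U)$ has modulus $|D|$.
Therefore
\begin{equation}\label{identity}
  |D|^2=[\det(1-U^2)]^2\,
  \det\frac{\mathcal G+\mathcal R^\dag\mathcal G\mathcal R}{2}.
\end{equation}
The eigenvectors of $\mathcal G$ are orthonormal and do not depend on
$L$, and its eigenvalues are
\begin{equation}\label{g}
  g_{j\epsilon}=\frac{1-\epsilon e^{-\kappa_jL}}{1+\epsilon e^{-\kappa_jL}},
  \qquad\epsilon=\pm1.
\end{equation}
If we give $L$ a small imaginary part, the last determinant in
Eq.~(\ref{identity}) becomes that of a sum of two normal matrices with
known eigenvalues. Its phase yields the derivative that we need.

\section{Phase of the determinant}\label{phase}

Let $A$ and $B$ be normal $M\times M$ matrices whose eigenvalues $a_i$
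and $b_j$ have positive real parts. Let $\Theta$ be the sum of the
principal arguments of the eigenvalues of $A+B$. We will prove that
\begin{equation}\label{argument}
  \Theta\le m\equiv\max_\sigma\sum_i\arg(a_i+b_{\sigma(i)}),
\end{equation}
where $\sigma$ runs over permutations. This inequality is suggested by
the conjecture of Marcus and de Oliveira,\cite{marcus} according to
which $\det(A+B)$ lies in the convex hull of the products
$\prod_i(a_i+b_{\sigma(i)})$. The conjecture is known for Hermitian
matrices\cite{fiedler} and when one spectrum lies on a line or a
circle,\cite{circle} but these cases do not include Eq.~(\ref{g}) for
complex $L$. We use Eq.~(\ref{argument}) only as a tool and claim no
priority for it. We prove it in full so that our results do not depend
on the conjecture.

We fix the eigenvectors of $A$ and $B$ and let the $2M$ eigenvalues
$z=(a_i,b_j)$ vary in the closed right half plane. We call them {\em
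sites}. A site is {\em interior} if its real part is positive, and it
is a {\em boundary} site otherwise. Consider the nonzero polynomial
\begin{equation}
  \Delta(z)=\det(A+B)\prod_{i,j}(a_i+b_j)\prod_{i<k}(a_i-a_k)(b_i-b_k),
\end{equation}
whose degree in each variable is at most $2M$, and the function
\begin{equation}
  \chi(z)=\log|\Delta|-(2M+1)\sum_l\log|1+z_l|+\sum_l|1+z_l|^{-2}.
\end{equation}
It is bounded above, and it tends to $-\infty$ at infinity and at the
zeroes of $\Delta$. Away from those zeroes $\Theta-m$ is bounded and
continuous. Thus, for each $\eta>0$ the function
$V=\Theta-m+\eta\chi$ has a maximum, at which $\Delta\ne0$.

Suppose first that all the sites at this maximum are on the boundary.
Then $A+B=iS$ with $S$ Hermitian and invertible, and
$\Theta=\pi(n_+-M/2)$, where $n_+$ counts the positive eigenvalues of
$S$. Likewise $m=\pi(n_0-M/2)$, where $n_0$ is the largest number of
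disjoint pairs $(a,b)$ with $\mathrm{Im}(a+b)>0$. By K\"onig's
theorem\cite{schrijver} there is a set of $n_0$ sites that meets all
the pairs with this property. The form $S$ is negative on the vectors
orthogonal to the eigenvectors of those sites, so that $n_+\le n_0$.
Hence $V\le\eta\sup\chi$ at the maximum, and therefore everywhere. If
this happens for every $\eta$, we may let $\eta\to0$ and obtain
Eq.~(\ref{argument}) for $\Delta\ne0$, and then in general by
continuity.

It remains to exclude a maximum with an interior site. We write
$\theta_{ab}=\arg(a+b)\in[-\pi/2,\pi/2]$. By the duality of the
assignment problem\cite{schrijver} there are real {\em potentials}
$u_a$ and $v_b$ such that
\begin{equation}\label{potentials}
  \theta_{ab}\le u_a+v_b,\qquad\sum_au_a+\sum_bv_b=m.
\end{equation}
We call $(a,b)$ a {\em tie} when $\theta_{ab}=u_a+v_b$. Every site
belongs to some tie. In the next section we construct holomorphic
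functions $\tilde a(t)$, $\tilde b(t)$, $\alpha_a(t)$ and
$\beta_b(t)$, equal to $a$, $b$, $1$ and $1$ at $t=0$, such that
\begin{equation}\label{flex}
  \tilde a+\tilde b=\alpha_a\beta_b\,(a+b)
\end{equation}
for every tie. The boundary sites stay fixed and at least one interior
site moves.

For small $t$ the potentials $u_a+\arg\alpha_a$ and $v_b+\arg\beta_b$
then obey the inequalities in Eq.~(\ref{potentials}), so that their
sum bounds $m$ from above. This sum is harmonic in $t$, and so are
$\Theta$ and the logarithms in $\chi$. Thus $V$ is at least a harmonic
function plus $\eta\sum_l|1+z_l(t)|^{-2}$, with equality at $t=0$.
This subharmonic function has a local maximum at $t=0$, so it is
constant. But its Laplacian $4\eta\sum_l|dz_l/dt|^2/|1+z_l|^4$ does
not vanish identically. This contradiction proves
Eq.~(\ref{argument}) once we have solved Eqs.~(\ref{flex}).

\section{Motion of the sites}\label{motion}

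We will show that Eqs.~(\ref{flex}) reduce to fewer equations than
unknowns. If an interior site has a single tie, we simply move it and
adjust its own factor. We may therefore assume that every interior
site has at least two ties.

We begin with the boundary sites. Call one of them {\em active} if it
is tied to an interior site. If $a$ is tied to an interior $b$, then
$u_a-u_{a'}\le\theta_{ab}-\theta_{a'b}<\pi$ for any $a'$. If $a$ and
$a'$ are both active and $u_a=u_{a'}$, this gives
$\mathrm{Im}\,a\ge\mathrm{Im}\,a'$, and $a=a'$ by symmetry. Thus
distinct active sites of the same kind have distinct potentials modulo
$\pi$. For active $a$ and $b$ with interior partners $b'$ and $a'$ we
also have
\begin{equation}\label{range}
  -\pi/2\le u_a+v_b=\theta_{ab'}+\theta_{a'b}-(u_{a'}+v_{b'})<3\pi/2.
\end{equation}

We form a graph whose vertices are the interior and the active sites.
Its edges are the {\em ordinary} ties between vertices, meaning those
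with $u_a+v_b<\pi/2$, and the {\em links}, meaning the pairs of active
sites with $u_a+v_b=\pi/2$. Let $\Gamma$ be a connected component that
contains an interior site.

It is enough to solve Eq.~(\ref{flex}) on the edges of $\Gamma$,
leaving all other sites at rest. To see this, sort the boundary sites
into classes by the value of $u_a$ or $\pi/2-v_b$ modulo $\pi$. Tied
boundary sites belong to the same class. A class has at most one
active site of each kind, and if it has both they are joined by an
edge, by Eq.~(\ref{range}). Thus, in each class that meets $\Gamma$
there is a common value of $\alpha_a=1/\beta_b$, which we assign to
the whole class. All the remaining factors are set equal to 1.

We may also assume that distinct vertices of the same kind have
distinct potentials. Indeed, for small real $s$ the substitution
$a\to a/(1+isa)$, $b\to b/(1-isb)$ preserves the half plane and its
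boundary, and divides $a+b$ by $(1+isa)(1-isb)$. It preserves the ties
and the form of Eq.~(\ref{flex}) if we subtract
\begin{equation}
  \arg(1+isa)=s\,\mathrm{Re}\,a+s^2\,\mathrm{Re}\,a\;\mathrm{Im}\,a+\ldots
\end{equation}
from $u_a$, and $\arg(1-isb)$ from $v_b$. The boundary potentials do
not change, and every coincidence that involves an interior site is
removed.

The ordinary ties of each vertex can now be ordered by the potential
of the partner. We let each interior vertex {\em mark} its lowest and
its highest tie, and each boundary vertex mark only its lowest. We
claim that the equations for the marked ties and the links imply all
the others.

Let $(a,b)$ be an unmarked ordinary tie. An ordinary tie between
boundary sites has $u_a+v_b=-\pi/2$ and is the lowest for both. Thus
one end, say $b$, is interior. Its extreme partners $a_\pm$ have
$u_{a_-}<u_a<u_{a_+}$, and the lowest partner $b_-$ of $a$ has
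$v_{b_-}<v_b$. On the segment that joins the two points
$1/(a_\pm+b)$, choose the point $w$ with $\arg w=-\theta_{ab}$, and
put $\hat a=1/w-b$. Then $\hat a=a+\lambda e^{i\theta_{ab}}$ with
$\lambda$ real. Also $\mathrm{Re}\,\hat a>0$, because
$\mathrm{Re}(1/w)\ge\mathrm{Re}\,b$ describes a disc.

For any site $b'$, the difference $\arg(1/w-b+b')-\arg(1/w)$ is a
continuous argument of $1+(b'-b)w$ along the segment. It is therefore
constant or strictly monotonic. At both ends it is at most
$v_{b'}-v_b$. Consequently
\begin{equation}\label{interpolation}
  \arg(\hat a+b')\le u_a+v_{b'},
\end{equation}
with equality only if $b'$ is tied to both $a_-$ and $a_+$. Taking
$b'=b_-$ gives $\lambda\sin(\theta_{ab}-\theta_{ab_-})\le0$, so that
$\lambda\le0$. As $\mathrm{Re}\,\hat a>0$, the site $a$ is interior
too. Its highest partner $b_+$ then gives $\lambda\ge0$. Thus
$\hat a=a$, equality holds in Eq.~(\ref{interpolation}) for
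$b'=b_\pm$, and all nine pairs in
$\{a_-,a,a_+\}\times\{b_-,b,b_+\}$ are ties.

On these pairs, the $3\times3$ matrices with entries $a+b$ and
$(\tilde a+\tilde b)/\alpha_a\beta_b$ both have zero determinant. The
cofactor of the central entry of the first is
$-(a_+-a_-)(b_+-b_-)\ne0$. Hence Eq.~(\ref{flex}) for $(a,b)$ follows
from the other eight. The ties $(a,b_\pm)$ and $(a_\pm,b)$ are marked.
If one of the remaining four, $(a',b')$, is neither marked nor a link,
then $a'$ is interior and has a partner with potential outside
$[v_{b_-},v_{b_+}]$. The potentials of its partners then span a
strictly longer interval than those of the partners of $a$. The claim
follows by descending induction on this length.

We now count the marked ties. Let $\Gamma$ have $I$ interior vertices,
$J$ boundary vertices and $k$ links, so that there are $2I+J$ marks.
We will find $k+2$ ties that are marked twice. The first is the lowest
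tie of the vertex $b$ with least potential, which is the lowest for
both of its ends. Each of the others will be the highest tie of an
interior vertex, and hence different from the first.

We represent an edge by the point $(u_a,v_b)$. Let the links be
$(u_r,v_r)$ with $u_1<\ldots<u_k$, and put $u_0=v_{k+1}=-\infty$. The
$k+1$ regions
\begin{equation}\label{regions}
  u\ge u_r,\qquad v\ge v_{r+1},\qquad u+v<\pi/2\qquad(r=0,\ldots,k)
\end{equation}
are disjoint, so it suffices to find one such tie in each. Consider
the pairs that obey Eq.~(\ref{regions}) and whose two entries are each
either $-\infty$ or the potential of a boundary vertex of the
corresponding kind. One of them is $(u_r,v_{r+1})$. Choose a pair
$(u^*,v^*)$ in which neither entry can be increased. Then an ordinary
tie with $u_a>u^*$, $v_b\ge v^*$ has $a$ interior, and one with
$u_a\ge u^*$, $v_b>v^*$ has $b$ interior.

If there are ordinary ties in the quadrant $u>u^*$, $v>v^*$, the one
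with largest $u+v$ is the highest for both of its ends, and we are
done. Suppose that this quadrant is empty. Let $a^*$ and $b^*$ be the
boundary vertices with potentials $u^*$ and $v^*$, at least one of
which must exist. If the lowest tie $(a^*,b')$ of $a^*$ has
$v_{b'}>v^*$, it is the highest tie of the interior vertex $b'$, and
we are done again. The same holds if the lowest tie $(a',b^*)$ of
$b^*$ has $u_{a'}>u^*$.

The only case left is that both vertices exist, with $v_{b'}\le v^*$
and $u_{a'}\le u^*$. This is impossible. Notice that
$\theta_{a^*b^*}=-\pi/2$, because $u^*+v^*<\pi/2$. If $(a^*,b^*)$ is a
tie, then $u^*$ and $v^*$ are the least potentials, and a second tie
of an interior partner of $a^*$ lies in the empty quadrant. If it is
not a tie, then $v_{b'}<v^*$ and $u_{a'}<u^*$, and the three terms of
\begin{equation}
  a'+b'=(a'+b^*)+(a^*+b')+(-a^*-b^*)
\end{equation}
have arguments $u_{a'}+v^*$, $u^*+v_{b'}$ and $\pi/2$. All of them lie
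in $(u_{a'}+v_{b'},\pi/2]$, and so does $\theta_{a'b'}$. This
contradicts Eq.~(\ref{potentials}).

Thus there are at most $2I+J-k-2$ marked ties, and with the links we
have at most $2I+J-2$ holomorphic equations. The unknowns are $I$
positions and $I+J$ factors, one of which we fix to be 1. As $2I+J-1$
unknowns remain, the solutions form an analytic set of positive
dimension at the initial point. Such a set contains a nonconstant
holomorphic curve through that point.\cite{chirka} Some site must move
along it, for otherwise $\alpha_a\beta_b=1$ on all the edges of the
connected graph $\Gamma$ and all the factors would equal 1. This
completes the proof of Eq.~(\ref{argument}).

\section{Pairing of channels}\label{pairing}

We apply Eq.~(\ref{argument}) to $A=\mathcal G$ and
$B=\mathcal R^\dag\mathcal G\mathcal R$, with $L$ replaced by
$L-i\delta$. Dividing by $\delta$ and letting $\delta\to0^+$ we obtain
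\begin{equation}\label{tangent}
  -\partial_L\log\det(\mathcal G+\mathcal R^\dag\mathcal G\mathcal R)
  \le\max\sum_{j,\epsilon}
  \left[-\partial_L\log(g_{j\epsilon}+g_{j'\epsilon'})\right],
\end{equation}
where the maximum is over the permutations
$(j,\epsilon)\to(j',\epsilon')$ of the $2N$ labels. From
Eq.~(\ref{g}),
\begin{equation}
  g_{j\epsilon}+g_{j'\epsilon'}=
  \frac{2\,[1-\epsilon\epsilon'e^{-(\kappa_j+\kappa_{j'})L}]}
  {(1+\epsilon e^{-\kappa_jL})(1+\epsilon'e^{-\kappa_{j'}L})}.
\end{equation}
For any permutation the product of the denominators is
$[\det(1-U^2)]^2$, which cancels the prefactor in
Eq.~(\ref{identity}). A numerator contributes
$\varphi((x_j+x_{j'})/2)/L$ to Eq.~(\ref{tangent}) if
$\epsilon\epsilon'=-1$, and a negative amount otherwise. Thus
$Lp\le\sum_{jj'}w_{jj'}\varphi((x_j+x_{j'})/2)$, where $2w_{jj'}$
counts the labels of $j$ that are sent to labels of $j'$. The matrix
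$w$ is doubly stochastic, so it is an average of
permutations,\cite{schrijver} and we arrive at
\begin{equation}\label{matching}
  p\le\frac1L\max_\sigma\sum_{j=1}^N
  \varphi\left(\frac{x_j+x_{\sigma(j)}}{2}\right).
\end{equation}
This holds for all $R_1$ and $R_2$ that obey
Eq.~(\ref{contraction}). It becomes an equality when $R_1$ is the
matrix of a maximizing permutation and $R_2=-R_1^{-1}$. Thus no
coherent mixing of many diffraction orders can do better than sending
each wave across the gap in one channel and back in another.

Summing over channels and integrating with $d^2q/(2\pi)^2$ gives the
density $x\,dx/4\pi L^2$ for $x\ge y$, both polarizations included. A
permutation for each $\vec q$ therefore defines a measure
$\mu/4\pi L^2$ of the kind used in Eq.~(\ref{Lambda}), once we pair
the channels beyond the cutoff $X$ with themselves. Since
$\varphi\ge0$, we may remove the cutoff to obtain
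\begin{equation}\label{perfrequency}
  \int\frac{d^2q}{(2\pi)^2}\,p(\xi,\vec q)\le\frac{\Lambda(y)}{4\pi L^3}.
\end{equation}
Substitution in Eq.~(\ref{scattering}) yields the upper bound in
Eq.~(\ref{main}).

\section{Fictitious mirrors}\label{mirrors}

We now look for boundary conditions that produce these pairings. Take
two channels of the same polarization with wavevectors $\vec Q$ and
$\vec Q'$. For a real ratio $\nu$, independent of frequency, we impose
\begin{equation}\label{transformer}
  e=\pm\nu e',\qquad h'=\mp\nu h,
\end{equation}
with the upper signs at wall 1 and the lower signs at wall 2. We use
the same conditions for $-\vec Q$ and $-\vec Q'$. The unpaired
channels obey Boyer's conditions, $e=0$ at wall 1 and $h=0$ at wall 2.

Equations (\ref{transformer}) are those of an ideal transformer. They
confine the tangential field $\vec E$ to a fixed real subspace and
$\vec H\times\hat n$ to its orthogonal complement. Like Boyer's
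plates, these walls are lossless, reciprocal and without memory.
Unlike them, they are nonlocal along the surface.

Let $e^\rho=\nu^2Y/Y'$. From Eqs.~(\ref{eh}) and (\ref{transformer}),
\begin{equation}
  R_{1,2}=\begin{pmatrix}\tanh(\rho/2)&\pm\mathrm{sech}(\rho/2)\\
  \pm\mathrm{sech}(\rho/2)&-\tanh(\rho/2)\end{pmatrix},
\end{equation}
so that the pair contributes the factor
\begin{equation}\label{Dpair}
  D=\mathrm{sech}^2(\rho/2)\,[1+e^{-(\kappa+\kappa')L}]^2
  +\tanh^2(\rho/2)\,(1-e^{-2\kappa L})(1-e^{-2\kappa'L}).
\end{equation}
As $Y/Y'=(\kappa/\kappa')^{\pm1}$, we may choose $\nu$ so that
$\rho=0$ at any one frequency, including $\xi=0$. At that frequency
each of the two channels contributes $\varphi((x+x')/2)/L$ to $p$.

Any measure $\mu$ in Eq.~(\ref{Lambda}) can be imitated in this way.
We divide a long interval $[y,X]$ into short intervals $I_r$, which
correspond to rings in the $\vec Q$ plane, and we tile the four
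quadrants with the cells of a fine square reciprocal lattice. We pair
cells of the first quadrant with cells of the second by lattice
translations, and extend the pairing by $\vec Q\to-\vec Q$. The area
of a ring is proportional to its measure $x\,dx$. Hence the number of
pairs that join ring $r$ to ring $r'$ can be made proportional to
$\mu(I_r\times I_{r'})$, apart from a fraction of the cells that
vanishes with their size. Refining first the cells and then the
intervals, and letting $X\to\infty$, we recover the integral in
Eq.~(\ref{Lambda}). Therefore Eq.~(\ref{perfrequency}) is optimal for
every $y\ge0$.

At the other frequencies $\rho\ne0$, and the last term of
Eq.~(\ref{Dpair}) is attractive. We must still show that a net gain
survives the sum over frequencies. Dividing Eq.~(\ref{Dpair}) by
Boyer's factor $(1+e^{-2\kappa L})(1+e^{-2\kappa'L})$, we find that a
pair changes $p$ by
\begin{equation}\label{gain}
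  p-p_B=-\partial_L\log\left[1+\sinh^2\frac\rho2\,
  \tanh\kappa L\,\tanh\kappa'L
  -\frac{\sinh^2[(\kappa-\kappa')L/2]}{\cosh\kappa L\,\cosh\kappa'L}\right].
\end{equation}
We use units in which the given separation is 1, and choose
$Q^2=Q_0^2+\delta$ and $Q'^2=Q_0^2-\delta$, with $\nu^2=e^{-\delta}$
for TE and $\nu^2=e^{\delta}$ for TM waves. In terms of
$\gamma=(Q_0^2+\xi^2/c^2)^{1/2}$ we have
$\kappa-\kappa'=\delta/\gamma$ and $\rho=\pm\delta(\gamma^{-2}-1)$, up
to terms of order $\delta^3$. Then
$p-p_B=\delta^2H(\gamma)/2+O(\delta^3)$, where
\begin{equation}
  H(\gamma)=\mathrm{sech}^2\gamma\left[
  \frac{\gamma-\tanh\gamma}{\gamma^3}+\frac{\tanh\gamma}{\gamma}
  -\gamma\tanh\gamma\right].
\end{equation}
For fixed $Q_0>0$ the remainder is uniformly bounded by $\delta^3$
times an exponentially decaying function of $\gamma$. Since
$\gamma\,\mathrm{sech}^2\gamma\le\tanh\gamma\le\gamma$,
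\begin{equation}
  H(\gamma)\ge H_0(\gamma)\equiv\mathrm{sech}^4\gamma
  -\gamma\tanh\gamma\,\mathrm{sech}^2\gamma .
\end{equation}

Although $H_0$ changes sign, its Fourier transform does not. With
$f=\mathrm{sech}^2\gamma$ we have $H_0=(4f-f'')/6+\gamma f'/2$, and
the transform of $f$ is $\hat f(k)=\pi k/\sinh(\pi k/2)$. Thus
\begin{equation}
  \hat H_0(k)=\hat f(k)\left[\frac{4+k^2}{6}-1
  +\frac{\pi k}{4}\coth\frac{\pi k}{2}\right]\ge\frac{\hat f(k)}{6}>0.
\end{equation}
Poisson's summation formula now gives, for any spacing $\tau>0$,
\begin{equation}\label{poisson}
  \tau{\sum_{n\ge0}}'H(n\tau)\ge\frac{\hat H_0(0)}{2}=\frac16,
  \qquad\int_0^\infty H(\gamma)\,d\gamma\ge\frac16 .
\end{equation}
As $H$ is continuous at the origin and decays exponentially, its sum
over the Matsubara frequencies, or its integral at $T=0$, stays
positive for some small $Q_0>0$. The total gain is then positive for
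small $\delta$. By continuity it remains positive when we pair a small
neighborhood of $\vec Q$ with its translate by $\vec Q'-\vec Q$, which
we take as a reciprocal lattice vector. These periodic walls have
$P>P_B$, which proves the first inequality in Eq.~(\ref{main}).

\section{Limiting pressures}\label{limits}

The behavior of $\Lambda$ is governed by
\begin{equation}\label{second}
  \varphi''(x)=\frac12\,\mathrm{sech}^2\frac x2
  \left(\frac x2\tanh\frac x2-1\right),
\end{equation}
which is negative below $x_0=2.399\ldots$ and positive above it. For
$y\ge x_0$, convexity shows that the trivial pairing is optimal. For
$y<x_0$, strict concavity shows that any nontrivial pairing within
$[y,x_0]$ is better. Thus Boyer's plates are optimal at the frequency
$\xi$ if and only if
\begin{equation}\label{threshold}
  (\xi L/c)\tanh(\xi L/c)\ge1 .
\end{equation}
At room temperature and $L>1.5\,\mu$m this covers all the terms with
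$n\ge1$.

To bound $\Lambda$ from above, let $\ell$ be a tangent to $\varphi$
with negative slope at a point below $x_0$. It lies above $\varphi$ up
to a single crossing $X>x_0$. The function $W=\max(\ell,\varphi)$ is
convex, so that $\varphi((x+x')/2)\le[W(x)+W(x')]/2$ and
\begin{equation}\label{dual}
  \Lambda(y)\le\int_y^\infty xW(x)\,dx .
\end{equation}
Besides polynomials, we only need the integrals
\begin{equation}
  F_k(X)=\int_X^\infty\frac{x^k\,dx}{e^x+1}
  =\sum_{j\ge1}(-1)^{j+1}\frac{k!\,e^{-jX}}{j^{k+1}}
  \sum_{l=0}^k\frac{(jX)^l}{l!},
\end{equation}
for which five terms of the alternating series give all the digits
quoted below.

The tangent at $x=2.1$ is $\ell=0.428629-0.095012\,x$, with
$X\approx3.142$. Here $\int_0^Xx\ell\,dx\approx1.13337$ and
$F_2(X)\approx0.77199$, so that $\Lambda(0)<1.906$.

For a lower bound we pair $x$ with $x'=\sqrt{9-x^2}$ for $x\le3$, and
with itself for $x>3$. On the first interval, whose measure is $9/2$,
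the midpoint $\bar x=(x+x')/2$ lies in $[3/2,3/\sqrt2]$. It has mean 2
and variance $9(4+\pi)/16-4<0.01715$. By Eq.~(\ref{second}),
$-\varphi''$ decreases on this range, and so does the ratio
$[\varphi(2)+\varphi'(2)(\bar x-2)-\varphi(\bar x)]/(\bar x-2)^2$,
which is less than $0.041$ at $\bar x=3/2$. With
$\varphi(2)\approx0.238406$ and $F_2(3)\approx0.83133$ we obtain
\begin{equation}
  \Lambda(0)\ge\frac92\,[\varphi(2)-0.041\times0.01715]+F_2(3)>1.900 .
\end{equation}

At high temperature the terms with $n\ge1$ are of relative order
$y_1^2e^{-y_1}$ for all walls, by Eq.~(\ref{rough}). As the bound on
the term $n=0$ is optimal,
\begin{equation}\label{hot}
  \lim_{T\to\infty}\frac{P_{\max}}{P_C}=\frac{\Lambda(0)}{2\zeta(3)},
  \qquad 0.790<\frac{\Lambda(0)}{2\zeta(3)}<0.793,
\end{equation}
which exceeds Boyer's value by more than five percent.

At zero temperature Eqs.~(\ref{main}) and (\ref{dual}) give
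\begin{equation}
  P_{\max}\le\frac{\hbar c}{16\pi^2L^4}\int_0^\infty\Lambda(y)\,dy
  \le\frac{15}{\pi^4}\,P_C\int_0^\infty x^2W(x)\,dx .
\end{equation}
We now use the tangent at $x=2.2$, which is
$\ell=0.434634-0.097810\,x$, with $X\approx2.856$. Then
$\int_0^Xx^2\ell\,dx\approx1.74814$ and $F_3(X)\approx4.01173$. Their
sum is below $5.76$, so that
\begin{equation}\label{cold}
  \frac78<\frac{P_{\max}}{P_C}<0.887\qquad(T=0).
\end{equation}

\section{Conclusions}\label{conclusions}

We have found the optimal upper bound on the contribution of each
imaginary frequency to the Casimir pressure between passive periodic
walls. Whatever their profile, losses, spatial dispersion or lack of
reciprocity, they cannot repel more at that frequency than lossless
fictitious walls that exchange wavevectors in pairs. Boyer's limit
remains valid at the frequencies that obey Eq.~(\ref{threshold}). It
fails at all lower ones, and it fails for the total pressure at every
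temperature. At high temperature the optimal constant is given by
Eq.~(\ref{hot}).

Two questions remain open. At zero temperature we have only confined
the constant to the interval in Eq.~(\ref{cold}), and the same kind of
gap remains at intermediate temperatures, because our mirrors do not
reach the bounds at different frequencies simultaneously. Furthermore,
those mirrors are ideal nonlocal boundary conditions tuned to a given
separation, and we have not shown that they can be made from known
materials. The upper bound does not depend on these questions, and it
applies to every passive periodic design with a planar vacuum gap.

\end{document}
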